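\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Bilinear pseudo-differential operators on Sobolev spaces]
{A short proof of the Sobolev space estimates for bilinear
pseudo-differential operators with $BS^m_{0,0}$ symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Shida's theorem on the boundedness of bilinear
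pseudo-differential operators with symbols in $BS^m_{0,0}$ on the Sobolev
spaces built on $h^p$ and $bmo$. All exponents, at the critical order and
below it, are obtained from one $L^2$ estimate on a unit cube, which is proved
by integration by parts and the Cauchy--Schwarz inequality. We also derive the
sharpness of the theorem from one explicit construction.
\end{abstract}

\maketitle

\section{Introduction}

A function $\sigma(x,\xi_1,\xi_2)$ on $(\R^n)^3$ of at most polynomial growth
determines the bilinear pseudo-differential operator
\[
T_\sigma(f_1,f_2)(x)
=\frac{1}{(2\pi)^{2n}}\int_{(\R^n)^2}e^{ix\cdot(\xi_1+\xi_2)}
\sigma(x,\xi_1,\xi_2)\widehat{f}_1(\xi_1)\widehat{f}_2(\xi_2)\,d\xi_1d\xi_2,
\]
which acts on Schwartz functions $f_1,f_2\in\Sh=\Sh(\R^n)$. Given a class
$\mathcal{A}$ of symbols and quasi-normed spaces $Y_1,Y_2,Y$, the notation
$\Op(\mathcal{A})\subset B(Y_1\times Y_2\to Y)$ means that every
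$\sigma\in\mathcal{A}$ satisfies
\[
\|T_\sigma(f_1,f_2)\|_Y\le C_\sigma\|f_1\|_{Y_1}\|f_2\|_{Y_2},
\qquad f_j\in\Sh\cap Y_j .
\]
Our symbols are those of the bilinear H\"ormander class of type $(0,0)$.

\begin{dfn}\label{dfn-class}
Let $m\in\R$. A smooth function $\sigma$ on $(\R^n)^3$ belongs to
$BS^m_{0,0}$ if each of its derivatives admits a bound
\[
|\pa_x^\alpha\pa_{\xi_1}^{\beta_1}\pa_{\xi_2}^{\beta_2}\sigma(x,\xi_1,\xi_2)|
\le C_{\alpha,\beta_1,\beta_2}(1+|\xi_1|+|\xi_2|)^m .
\]
\end{dfn}

The theorem of Calder\'on--Vaillancourt \cite{CV} has no bilinear analogue at
order $m=0$, as B\'enyi--Torres \cite{BT} showed. Negative orders were treated
by B\'enyi--Bernicot--Maldonado--Naibo--Torres \cite{BBMNT} and
Michalowski--Rule--Staubach \cite{MRS}. On the local Hardy spaces $h^p$, the
critical order was reached by Miyachi--Tomita \cite{MT} when
$1/p=1/p_1+1/p_2$, and by Kato--Miyachi--Tomita \cite{KMT-JFA} in general. It
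equals
\[
m_c(p_1,p_2,p)=\min\Big\{\frac np,\frac n2\Big\}
-\max\Big\{\frac n{p_1},\frac n2\Big\}-\max\Big\{\frac n{p_2},\frac n2\Big\}.
\]

\begin{thmA}[\cite{MT,KMT-JFA}]
For $0<p_1,p_2,p\le\infty$ with $1/p\le1/p_1+1/p_2$, the inclusion
$\Op(BS^m_{0,0})\subset B(h^{p_1}\times h^{p_2}\to h^p)$ is equivalent to
$m\le m_c(p_1,p_2,p)$.
\end{thmA}

Shida \cite{Shida} obtained the corresponding result for Sobolev spaces, and in
\cite{Shida-Besov} one for Besov spaces. This paper gives a simpler proof of
the former. To state it, we write $X^p_s$ for the Sobolev space $h^p_s$ if
$0<p<\infty$, and for $bmo_s$ if $p=\infty$. These spaces are defined in
Section~\ref{sec-prelim}.

\begin{thm}[{\cite[Theorem 1.2]{Shida}}]\label{thm-main}
Suppose that $0<p_1,p_2,p\le\infty$, that $1/p\le1/p_1+1/p_2$, and that the
real numbers $s_1,s_2,s$ satisfy
\[
s_1<\max\Big\{\frac n{p_1},\frac n2\Big\},\qquad
s_2<\max\Big\{\frac n{p_2},\frac n2\Big\},\qquad
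s>-\max\Big\{\frac n{p'},\frac n2\Big\}.
\]
Then, for $m=m_c(p_1,p_2,p)+s_1+s_2-s$,
\begin{equation}\label{bdd}
\Op(BS^m_{0,0})\subset B(X^{p_1}_{s_1}\times X^{p_2}_{s_2}\to X^p_s).
\end{equation}
\end{thm}

The same argument gives Shida's result for smaller $m$; see
Theorem~\ref{thm-general}. We also give a short proof of the accompanying
necessary conditions.

\begin{thm}[{\cite[Theorem 1.3]{Shida}}]\label{thm-sharp}
Suppose that \eqref{bdd} is true for some $0<p_1,p_2,p\le\infty$ and
$m,s_1,s_2,s\in\R$. Then the number
\begin{equation}\label{kappa}
\kappa=m_c(p_1,p_2,p)+s_1+s_2-s-m
\end{equation}
is nonnegative, and
\[
s_j\le\max\Big\{\frac n{p_j},\frac n2\Big\}+\kappa\quad(j=1,2),\qquad
s\ge-\max\Big\{\frac n{p'},\frac n2\Big\}-\kappa .
\]
\end{thm}

Let us compare the two proofs of Theorem~\ref{thm-main}. In \cite{Shida},
$T_\sigma$ is composed with Bessel potentials by symbolic calculus, and the new
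symbol is split into pieces lying in auxiliary symbol classes. One class is
handled by a theorem of \cite{KMT-JFA}. The others are handled by a
decomposition into unit frequency cubes, Fourier series, a decomposition of the
Fourier coefficients and Nikol'skij's inequality. Some exponents are then still
missing: the case $p_1,p_2\le1$ is reached by complex interpolation, and the
case $p=\infty$ by the calculus of transposes.

In the proof below the symbol is never decomposed, and the operator is neither
interpolated nor transposed. We bound the $L^2$ norm of the output on a unit
cube by polynomially weighted $L^2$ norms of the inputs. This comes down to one
inequality that is symmetric in the three frequencies $\xi_1$, $\xi_2$ and
$-\xi_1-\xi_2$. Summation over the cubes and two embeddings, which we prove,
then give the theorem. The only facts about $h^p$ and $bmo$ that this argument
quotes are the classical properties (H1)--(H3) of Section~\ref{sec-prelim}.

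Several of the ideas come from earlier work. The closest is that of
Kato--Miyachi--Tomita \cite{KMT-L2,KMT-amalgam}, who studied these operators in
$L^2$-based amalgam spaces and showed that their boundedness there is governed
by a positive trilinear form. Theorem~\ref{thm-amalgam} is a result of that
kind, with Bessel potentials included and with a more direct proof. The use of
integration by parts and Plancherel's theorem is in the spirit of Hwang's proof
\cite{Hwang} of the Calder\'on--Vaillancourt theorem, and taking the Fourier
transform of a symbol in $x$ is classical \cite[Chapter VI, \S2]{Stein}. Other
sources are indicated where they are used.

Section~\ref{sec-prelim} contains the embeddings and the trilinear inequality,
and Section~\ref{sec-amalgam} the estimate for the operator.
Theorem~\ref{thm-main} is deduced in Section~\ref{sec-main}.
Section~\ref{sec-sharp}, which is not needed for Theorem~\ref{thm-main}, proves
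Theorem~\ref{thm-sharp}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Basic notations}

We use $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $\lambda(D)$ is the
Fourier multiplier operator with symbol $\lambda$. We put
$\la\xi\ra=(1+|\xi|^2)^{1/2}$, $\Lambda^s=\la D\ra^s=(I-\Delta)^{s/2}$ and
$\phi_t(x)=t^{-n}\phi(x/t)$. The symbols $\lesssim$ and $\approx$ indicate
one-sided and two-sided bounds up to constants. The exponent $p'$ is given by
$1/p+1/p'=1$ for $p>1$, and $p'=\infty$ for $p\le1$. We set
\[
b(p)=\max\Big\{\frac np,\frac n2\Big\}-\frac n2 .
\]
For $k\in\Z^n$, let $Q_k=k+[-1/2,1/2)^n$ and $Q_k^*=k+[-3/2,3/2)^n$.

\subsection{Function spaces}

Fix $\phi\in C_0^\infty(\R^n)$, supported in the unit ball, with $\int\phi=1$.
The spaces $h^p$ and $bmo$ are defined by the quasi-norms
\begin{align*}
\|f\|_{h^p}&=\Big\|\sup_{0<t<1}|\phi_t*f|\Big\|_{L^p},\\
\|f\|_{bmo}&=\sup_{|Q|\le1}\frac1{|Q|}\int_Q|f-f_Q|
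+\sup_{|Q|\ge1}\frac1{|Q|}\int_Q|f|,
\end{align*}
where $f_Q$ is the mean of $f$ on the cube $Q$. We write $X^p=h^p$ for
$0<p<\infty$ and $X^\infty=bmo$, and we define $X^p_s$ by
$\|f\|_{X^p_s}=\|\Lambda^sf\|_{X^p}$. We need the following classical facts;
see \cite{Goldberg} and \cite[Chapters III and IV]{Stein}.

\begin{itemize}
\item[(H1)] If $0<p<\infty$ and $\mathcal{B}$ is a bounded subset of $\Sh$,
then the maximal function
\[
f^*(x)=\sup_{\Phi\in\mathcal{B}}\ \sup_{|y-x|<t\le1}|\Phi_t*f(y)|
\]
satisfies $\|f^*\|_{L^p}\lesssim\|f\|_{h^p}$.
\item[(H2)] We have $h^p=L^p$ for $1<p<\infty$. The space $\Sh$ is dense in
$h^1$, and the dual of $h^1$ is $bmo$.
\item[(H3)] By the John--Nirenberg inequality,
$\sup_k\|f\|_{L^2(Q_k)}\lesssim\|f\|_{bmo}$.
\end{itemize}

For $0<p\le\infty$, the amalgam space $(L^2,\ell^p)$ has the quasi-norm
\[
\|f\|_{(L^2,\ell^p)}=\big\|\{\|f\|_{L^2(Q_k)}\}_{k\in\Z^n}\big\|_{\ell^p}.
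\]
The next embeddings are known in the language of Wiener amalgam spaces
\cite{CKS,GWYZ}. We prove them directly. The first case below adapts Hedberg's
proof \cite{Hedberg} of the Sobolev inequality, and the argument for
\eqref{emb-out} with $p\le2$ is that of \cite[Section 2.3]{KMT-amalgam}.

\begin{prop}\label{prop-emb}
For $0<p\le\infty$ and $f\in\Sh$,
\begin{align}
\|\Lambda^{-b(p)}f\|_{(L^2,\ell^p)}&\lesssim\|f\|_{X^p},\label{emb-in}\\
\|f\|_{X^p}&\lesssim\|\Lambda^{b(p')}f\|_{(L^2,\ell^p)}.\label{emb-out}
\end{align}
\end{prop}

\begin{proof}
We begin with \eqref{emb-in} for $p<2$, where $b=b(p)=n/p-n/2>0$. Take
$\psi\in C_0^\infty(\R^n)$ equal to $1$ near the origin, and put
\[
\widehat{\Phi^1}(\xi)=\la\xi\ra^{-b}\psi(\xi),\qquad
\widehat{\Phi^N}(\xi)=\frac{\psi(\xi)-\psi(2\xi)}{(N^{-2}+|\xi|^2)^{b/2}}
\quad(N=2,4,8,\dots).
\]
The functions $\Phi^N$ form a bounded subset of $\Sh$, and
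\[
\Lambda^{-b}f=\sum_{N=1,2,4,\dots}N^{-b}f_N,\qquad f_N=(\Phi^N)_{1/N}*f .
\]
Let $f^*$ be the corresponding maximal function in (H1), and let
$A_k=\|f^*\|_{L^p(Q_k^*)}$. If $x\in Q_k$, then $|f_N(x)|\le f^*(y)$ for all
$y$ in the ball $|y-x|<1/N$, which lies in $Q_k^*$. Taking $y=x$, or averaging
the $p$-th power over this ball, we get
\[
|f_N(x)|\lesssim\min\{f^*(x),\,N^{n/p}A_k\}.
\]
Splitting the sum at $N=r>0$ gives
$|\Lambda^{-b}f(x)|\lesssim r^{n/2}A_k+r^{-b}f^*(x)$. With the choice
$r^{n/p}=f^*(x)/A_k$ this becomes
\[
|\Lambda^{-b}f(x)|^2\lesssim f^*(x)^pA_k^{2-p},\qquad x\in Q_k .
\]
(If $f^*(x)=0$ or $A_k=0$, then every $f_N(x)$ vanishes.) Integration over
$Q_k$ yields $\|\Lambda^{-b}f\|_{L^2(Q_k)}\lesssim A_k$, and
$\sum_kA_k^p\lesssim\|f\|_{h^p}^p$ by (H1).

For $p\ge2$ we have $b(p)=0$, and \eqref{emb-in} is H\"older's inequality on
each cube, or (H3) if $p=\infty$.

We turn to \eqref{emb-out}. If $p\le2$, then $b(p')=0$. On $Q_k$ the function
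$\sup_{0<t<1}|\phi_t*f|$ is dominated by the Hardy--Littlewood maximal function
of $f\mathbf{1}_{Q_k^*}$. Its $L^p(Q_k)$ quasi-norm is at most its $L^2(Q_k)$
norm, hence $\lesssim\|f\|_{L^2(Q_k^*)}$, and we sum the $p$-th powers. If
$p>2$, then \eqref{emb-in} for $p'\in[1,2)$ gives
\begin{align*}
\Big|\int fg\Big|
&\le\|\Lambda^{b(p')}f\|_{(L^2,\ell^p)}\|\Lambda^{-b(p')}g\|_{(L^2,\ell^{p'})}\\
&\lesssim\|\Lambda^{b(p')}f\|_{(L^2,\ell^p)}\|g\|_{h^{p'}}
\end{align*}
for $g\in\Sh$, and (H2) finishes the proof.
\end{proof}

\subsection{Key estimate}

We call $(a_0,a_1,a_2,\kappa)\in\R^4$ \emph{admissible} if
\[
\kappa=0\ \text{ and }\ \min_ja_j>0,
\qquad\text{or}\qquad
\kappa>0\ \text{ and }\ \min_ja_j\ge-\kappa .
\]
This condition is used only through the bound
\begin{equation}\label{ball}
\int_{|\xi|\le R}\la\xi\ra^{2a_j-n}\,d\xi\lesssim R^{2(a_j+\kappa)},
\qquad R\ge1,\quad j=0,1,2.
\end{equation}
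It holds because the integral is $O(R^{2a_j})$, $O(\log 2R)$ or $O(1)$
according as $a_j$ is positive, zero or negative.

The next lemma is proved by the Cauchy--Schwarz inequality in the smallest
frequency. This is a standard device for weighted convolution estimates
\cite{Tao}, and a dyadic version appears in \cite[Section 2]{Shida-Besov}.

\begin{lem}\label{lem-key}
Let $(a_0,a_1,a_2,\kappa)$ be admissible and let $m=n-a_0-a_1-a_2-\kappa$.
Write $\xi_0=-\xi_1-\xi_2$ and
\[
W=(1+|\xi_0|+|\xi_1|+|\xi_2|)^m\prod_{j=0}^2\la\xi_j\ra^{a_j-n/2}.
\]
Then, for nonnegative $G_0,G_1,G_2\in L^2(\R^n)$,
\[
\int_{(\R^n)^2}W\prod_{j=0}^2G_j(\xi_j)\,d\xi_1d\xi_2
\lesssim\prod_{j=0}^2\|G_j\|_{L^2}.
\]
\end{lem}

\begin{proof}
Any two of $\xi_0,\xi_1,\xi_2$ can serve as variables of integration, with
Jacobian $1$. By symmetry it is therefore enough to integrate over the set $E$
where $|\xi_1|\le\min\{|\xi_0|,|\xi_2|\}$. On $E$ we have
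$|\xi_2|/2\le|\xi_0|\le2|\xi_2|$, so
\[
W\approx\la\xi_2\ra^{m+a_0+a_2-n}\la\xi_1\ra^{a_1-n/2}
=\la\xi_2\ra^{-a_1-\kappa}\la\xi_1\ra^{a_1-n/2}.
\]
By \eqref{ball} with $R=\la\xi_2\ra$, the integral
$\int\mathbf{1}_EW^2\,d\xi_1$ is bounded uniformly in $\xi_2$. Hence
\begin{align*}
\int_EW\prod_{j=0}^2G_j(\xi_j)
&\le\Big(\int_EW^2G_2(\xi_2)^2\Big)^{1/2}
\Big(\int_{(\R^n)^2}G_0(\xi_0)^2G_1(\xi_1)^2\Big)^{1/2}\\
&\lesssim\|G_2\|_{L^2}\|G_0\|_{L^2}\|G_1\|_{L^2}.\qedhere
\end{align*}
\end{proof}

\section{Bilinear pseudo-differential operators on amalgam spaces}
\label{sec-amalgam}

This section contains all the work on the operator.

\begin{thm}\label{thm-amalgam}
Let $(a_0,a_1,a_2,\kappa)$ be admissible, let $m=n-a_0-a_1-a_2-\kappa$, and put
$d_j=a_j-n/2$. For $\sigma\in BS^m_{0,0}$ and $g_1,g_2\in\Sh$, set
\[
F=T_\sigma(\Lambda^{d_1}g_1,\Lambda^{d_2}g_2).
\]
If $0<p_1,p_2,p\le\infty$ and $1/p\le1/p_1+1/p_2$, then
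\[
\|\Lambda^{d_0}F\|_{(L^2,\ell^p)}
\lesssim\|g_1\|_{(L^2,\ell^{p_1})}\|g_2\|_{(L^2,\ell^{p_2})}.
\]
\end{thm}

\begin{proof}
Differentiation under the integral sign and integration by parts in $\xi_1$
show that $F\in\Sh$. Put $r=\min\{1,p_1,p_2\}$ and fix an integer $L$ with
$2Lr>n$. We claim that, uniformly in $k\in\Z^n$,
\begin{equation}\label{local}
\|\Lambda^{d_0}F\|_{L^2(Q_k)}\lesssim N_1(k)N_2(k),
\qquad N_j(k)=\|\la\cdot-k\ra^{-2L}g_j\|_{L^2}.
\end{equation}
This implies the theorem. Indeed,
\[
N_j(k)\lesssim\sum_{l\in\Z^n}\la l\ra^{-2L}\|g_j\|_{L^2(Q_{k+l})},
\]
and $\|\cdot\|_{\ell^{p_j}}^r$ is subadditive, so
$\|N_j\|_{\ell^{p_j}}\lesssim\|g_j\|_{(L^2,\ell^{p_j})}$. Moreover,
$\|N_1N_2\|_{\ell^p}\le\|N_1\|_{\ell^{p_1}}\|N_2\|_{\ell^{p_2}}$ by H\"older's
inequality and the inclusions between $\ell^q$ spaces.

The constants below depend on $\sigma$ only through the bounds in
Definition~\ref{dfn-class}, and these do not change when $\sigma$ is translated
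in $x$. So it suffices to prove \eqref{local} for $k=0$.

\medskip
\noindent\textit{Step 1: integration by parts.}
Let $w$ be the polynomial $\la x\ra^{2L}$, and write
\[
g_j=wv_j,\qquad F=w^3u .
\]
Then $u,v_1,v_2\in\Sh$, $\|v_j\|_{L^2}=N_j(0)$ and
$\widehat g_j=(I-\Delta)^L\widehat v_j$. Integrating by parts in $\xi_1$ and
$\xi_2$, we find that $u=T_\tau(v_1,v_2)$, where
\[
\tau=\frac{e^{-ix\cdot(\xi_1+\xi_2)}}{w(x)^3}
(I-\Delta_{\xi_1})^L(I-\Delta_{\xi_2})^L
\Big[e^{ix\cdot(\xi_1+\xi_2)}\sigma\,\la\xi_1\ra^{d_1}\la\xi_2\ra^{d_2}\Big].
\]
This is a finite linear combination of terms
\[
x^\gamma\la x\ra^{-6L}\,\pa_{\xi_1}^{\beta_1}\pa_{\xi_2}^{\beta_2}
\big[\sigma\,\la\xi_1\ra^{d_1}\la\xi_2\ra^{d_2}\big],\qquad|\gamma|\le4L .
\]
Thus $|\pa_x^\alpha\tau|\lesssim\la x\ra^{-2L}V$ for every $\alpha$, where
\[
V=(1+|\xi_1|+|\xi_2|)^m\la\xi_1\ra^{d_1}\la\xi_2\ra^{d_2}.
\]
Since $2L>n$, the Fourier transform of $\tau$ in $x$ satisfies
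\begin{equation}\label{tauhat}
|\widehat\tau(\eta,\xi_1,\xi_2)|\lesssim\la\eta\ra^{-|d_0|-n-1}\,V .
\end{equation}

\medskip
\noindent\textit{Step 2: estimate for $u$.}
With $\xi_0=-\xi_1-\xi_2$, Fubini's theorem gives
\[
\widehat u(\zeta)=\frac1{(2\pi)^{2n}}\int_{(\R^n)^2}
\widehat\tau(\zeta+\xi_0,\xi_1,\xi_2)\,
\widehat v_1(\xi_1)\widehat v_2(\xi_2)\,d\xi_1d\xi_2 .
\]
We have $\la\eta-\xi_0\ra^{d_0}\lesssim\la\eta\ra^{|d_0|}\la\xi_0\ra^{d_0}$,
and $\la\xi_0\ra^{d_0}V$ is comparable to the weight $W$ of
Lemma~\ref{lem-key}. For nonnegative $G\in L^2$, the substitution
$\zeta=\eta-\xi_0$, the bound \eqref{tauhat} and the lemma therefore give
\begin{align*}
&\int_{\R^n}\la\zeta\ra^{d_0}|\widehat u(\zeta)|G(\zeta)\,d\zeta\\
&\quad\lesssim\int_{\R^n}\la\eta\ra^{-n-1}\int_{(\R^n)^2}W\,G(\eta-\xi_0)
|\widehat v_1(\xi_1)||\widehat v_2(\xi_2)|\,d\xi_1d\xi_2\,d\eta\\
&\quad\lesssim\|G\|_{L^2}\|v_1\|_{L^2}\|v_2\|_{L^2}.
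\end{align*}
Hence $\|\Lambda^{d_0}u\|_{L^2}\lesssim N_1(0)N_2(0)$.

\medskip
\noindent\textit{Step 3: estimate for $F$.}
Let $\lambda(\xi)=\la\xi\ra^{d_0}$. Because $w^3$ is a polynomial, Leibniz's
rule gives the exact formula
\[
\Lambda^{d_0}F=\lambda(D)(w^3u)
=\sum_{|\gamma|\le6L}\frac{(-i)^{|\gamma|}}{\gamma!}\,
\pa^\gamma(w^3)\cdot(\pa^\gamma\lambda)(D)u .
\]
Each $\pa^\gamma(w^3)$ is bounded on $Q_0$, and
$|\pa^\gamma\lambda|\lesssim\lambda$. By Plancherel's theorem,
$\|\Lambda^{d_0}F\|_{L^2(Q_0)}\lesssim\|\Lambda^{d_0}u\|_{L^2}$. Together with
Step 2, this proves \eqref{local}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

From now on $\kappa$ is the number \eqref{kappa}, and
\begin{equation}\label{aj}
a_0=\max\Big\{\frac n{p'},\frac n2\Big\}+s,\qquad
a_j=\max\Big\{\frac n{p_j},\frac n2\Big\}-s_j\quad(j=1,2).
\end{equation}
Since $\min\{n/p,n/2\}+\max\{n/p',n/2\}=n$ for every $0<p\le\infty$, the
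definition of $\kappa$ is equivalent to
\begin{equation}\label{m-a}
m=n-a_0-a_1-a_2-\kappa .
\end{equation}
The hypotheses of Theorem~\ref{thm-main} on $m,s_1,s_2,s$ say exactly that
$\kappa=0$ and $a_0,a_1,a_2>0$. That theorem is therefore case (1) of the
following statement.

\begin{thm}[{\cite[Theorem 4.1]{Shida}}]\label{thm-general}
Suppose that $0<p_1,p_2,p\le\infty$, $1/p\le1/p_1+1/p_2$ and
$m,s_1,s_2,s\in\R$. Then \eqref{bdd} holds in each of the following cases:
\begin{enumerate}
\item $\kappa=0$ and $a_0,a_1,a_2>0$;
\item $\kappa>0$ and $a_0,a_1,a_2\ge-\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases $(a_0,a_1,a_2,\kappa)$ is admissible. By \eqref{aj} and
\eqref{m-a}, Theorem~\ref{thm-amalgam} applies with $d_0=b(p')+s$ and
$d_j=b(p_j)-s_j$, $j=1,2$. Given $\sigma\in BS^m_{0,0}$ and $f_1,f_2\in\Sh$,
take $g_j=\Lambda^{-d_j}f_j$. Using \eqref{emb-out},
Theorem~\ref{thm-amalgam} and \eqref{emb-in} in turn, we obtain
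\begin{align*}
\|T_\sigma(f_1,f_2)\|_{X^p_s}
&\lesssim\|\Lambda^{b(p')+s}T_\sigma(f_1,f_2)\|_{(L^2,\ell^p)}\\
&\lesssim\prod_{j=1}^2
\|\Lambda^{-b(p_j)}\Lambda^{s_j}f_j\|_{(L^2,\ell^{p_j})}
\lesssim\prod_{j=1}^2\|f_j\|_{X^{p_j}_{s_j}}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}\label{sec-sharp}

As in \cite{MT,KMT-JFA,Shida}, the test symbols are sums of bumps centred at
lattice points. Where \cite{Shida} uses Wainger's functions and random signs,
we use Rudin--Shapiro polynomials and smooth Dirichlet kernels. Their size is
known in every $L^q$, so no duality or interpolation is needed.

We use one more standard fact. If $f\in\Sh$, $R\ge1$ and $\la\xi\ra\approx R$
on $\supp\widehat f$, then
\begin{equation}\label{annulus}
\|f\|_{X^q_t}\approx R^t\|f\|_{L^q},\qquad0<q\le\infty,\quad t\in\R .
\end{equation}
Indeed, $X^q_t$ lies between the Besov spaces $B^t_{q,\min\{q,1\}}$ and
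$B^t_{q,\infty}$, and $f$ has a bounded number of nonzero Littlewood--Paley
pieces, each with $L^q$ quasi-norm $\lesssim\|f\|_{L^q}$; see
\cite[Sections 1.5, 2.3 and 2.5.8]{Triebel}.

Put $\T^n=[-\pi,\pi]^n$ and $I_R=\Z^n\cap[-R,R)^n$.

\begin{lem}\label{lem-poly}
For $R=1,2,4,\dots$ there are trigonometric polynomials $D_R$ and $P_R$ whose
coefficients lie in $[-1,1]$, equal $\pm1$ on $I_R$ and vanish outside
$I_{2R}$, and which satisfy
\[
\|D_R\|_{L^q(\T^n)}\approx R^{n-n/q},\qquad
\|P_R\|_{L^q(\T^n)}\approx R^{n/2},\qquad0<q\le\infty .
\]
\end{lem}

\begin{proof}
Take $\theta\in C_0^\infty((-2,2)^n)$ with $0\le\theta\le1$ and $\theta=1$ on
$[-1,1]^n$, and let $D_R(x)=\sum_\nu\theta(\nu/R)e^{i\nu\cdot x}$. Poisson
summation gives $|D_R(x)|\lesssim R^n\la Rx\ra^{-M}$ on $\T^n$ for every $M$,
while $\operatorname{Re}D_R(x)\gtrsim R^n$ for $|x|\le1/(2\sqrt nR)$. The
estimate for $D_R$ follows.

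The Rudin--Shapiro construction \cite{Rudin} provides signs
$\varepsilon_l=\pm1$ such that
$|\sum_{l=-R}^{R-1}\varepsilon_le^{ilt}|\lesssim R^{1/2}$ for all $t\in\R$. Let
$P_R$ be the tensor product of $n$ copies of this sum. Then
$\|P_R\|_{L^\infty}\lesssim R^{n/2}\approx\|P_R\|_{L^2}$, which settles the
case $q\ge2$. For $q<2$ we use in addition
$\|P_R\|_{L^2}^2\le\|P_R\|_{L^\infty}^{2-q}\|P_R\|_{L^q}^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
In the notation \eqref{aj}, we must show that $\kappa\ge0$ and
$a_0,a_1,a_2\ge-\kappa$. The two inputs play symmetric roles, so we may leave
$a_2$ aside. Let $R$ run over the numbers $32,32^2,\dots$, and put $R_2=R$ and
$z_2=(10R,0,\dots,0)$. Fix one of the three choices
\begin{equation}\label{choices}
(R_0,R_1,z_1)=(R,R,z_2),\qquad(1,R,-z_2),\qquad(R,1,0).
\end{equation}

Let $u_0,u_1,u_2$ be polynomials from Lemma~\ref{lem-poly} at the scales $R_0$,
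$R_1$, $4R$, respectively, and let $c_j(\nu)$ be the coefficients of $u_j$. We
take $u_0$ of type $D$ if $p\ge2$ and of type $P$ otherwise. For $j=1,2$ we
take $u_j$ of type $D$ if $p_j\le2$ and of type $P$ otherwise. Then
\begin{equation}\label{sizes}
R_0^s\|u_0\|_{L^p(\T^n)}\approx R_0^{a_0},\qquad
R_j^{s_j}\|u_j\|_{L^{p_j}(\T^n)}\approx R_j^{n-a_j}\quad(j=1,2).
\end{equation}

Choose $\varphi\in\Sh$ with no zero on $\T^n$ and with
$\supp\widehat\varphi\subset[-1/4,1/4]^n$. Choose
$\chi\in C_0^\infty((-1/2,1/2)^n)$ equal to $1$ on $[-1/4,1/4]^n$. Define
\begin{align*}
f_{j,R}(x)&=e^{iz_j\cdot x}\varphi(x)u_j(x),\qquad j=1,2,\\
\sigma_R(\xi_1,\xi_2)&=R^m\sum_{\nu_1\in I_{R_1}}\sum_{\nu_2\in\Z^n}
c_0(\nu_1+\nu_2)\prod_{j=1}^2c_j(\nu_j)\chi(\xi_j-z_j-\nu_j).
\end{align*}
The terms of $\sigma_R$ have disjoint supports, on which
$1+|\xi_1|+|\xi_2|\approx R$. On the supports of $\sigma_R$ and
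$\widehat{f_{2,R}}$, the first coordinate of $\xi_2$ lies in $(R,18R)$, and
these intervals are disjoint for different $R$. Hence $\sigma=\sum_R\sigma_R$
belongs to $BS^m_{0,0}$, and only $\sigma_R$ contributes to
$T_\sigma(f_{1,R},f_{2,R})$.

If $\nu_1\in I_{R_1}$ and $c_0(\nu_1+\nu_2)\ne0$, then $\nu_2\in I_{4R}$, so
$c_1(\nu_1)^2=c_2(\nu_2)^2=1$. Summing first in $\nu_2$, we obtain
\[
T_\sigma(f_{1,R},f_{2,R})(x)
=R^m(2R_1)^n\,e^{i(z_1+z_2)\cdot x}\varphi(x)^2u_0(x).
\]
On the Fourier supports of this function, of $f_{1,R}$ and of $f_{2,R}$, the
quantity $\la\xi\ra$ is comparable to $R_0$, $R_1$ and $R_2$, respectively.
Also, for every trigonometric polynomial $u$ and $0<q\le\infty$,
\[
\|\varphi u\|_{L^q(\R^n)}\approx\|\varphi^2u\|_{L^q(\R^n)}
\approx\|u\|_{L^q(\T^n)}.
\]
By \eqref{annulus} and \eqref{sizes}, the boundedness of $T_\sigma$ thus gives
$R^mR_1^nR_0^{a_0}\lesssim R_1^{n-a_1}R^{n-a_2}$. By \eqref{m-a} this is
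\[
(R_0/R)^{a_0}(R_1/R)^{a_1}\lesssim R^\kappa .
\]
As $R\to\infty$, the three choices in \eqref{choices} give $\kappa\ge0$,
$a_0\ge-\kappa$ and $a_1\ge-\kappa$, respectively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBMNT}
\'A. B\'enyi, F. Bernicot, D. Maldonado, V. Naibo and R. H. Torres,
\emph{On the H\"ormander classes of bilinear pseudodifferential operators II},
Indiana Univ. Math. J. \textbf{62} (2013), 1733--1764.

\bibitem{BT}
\'A. B\'enyi and R. H. Torres,
\emph{Almost orthogonality and a class of bounded bilinear pseudodifferential
operators}, Math. Res. Lett. \textbf{11} (2004), 1--11.

\bibitem{CV}
A. P. Calder\'on and R. Vaillancourt,
\emph{A class of bounded pseudo-differential operators},
Proc. Nat. Acad. Sci. U.S.A. \textbf{69} (1972), 1185--1187.

\bibitem{CKS}
J. Cunanan, M. Kobayashi and M. Sugimoto,
\emph{Inclusion relations between $L^p$-Sobolev and Wiener amalgam spaces},
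J. Funct. Anal. \textbf{268} (2015), 239--254.

\bibitem{Goldberg}
D. Goldberg, \emph{A local version of real Hardy spaces},
Duke Math. J. \textbf{46} (1979), 27--42.

\bibitem{GWYZ}
W. Guo, H. Wu, Q. Yang and G. Zhao,
\emph{Characterization of inclusion relations between Wiener amalgam and some
classical spaces}, J. Funct. Anal. \textbf{273} (2017), 404--443.

\bibitem{Hedberg}
L. I. Hedberg, \emph{On certain convolution inequalities},
Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{Hwang}
I. L. Hwang, \emph{The $L^2$-boundedness of pseudodifferential operators},
Trans. Amer. Math. Soc. \textbf{302} (1987), 55--76.

\bibitem{KMT-L2}
T. Kato, A. Miyachi and N. Tomita,
\emph{Boundedness of bilinear pseudo-differential operators of $S_{0,0}$-type
on $L^2\times L^2$}, J. Pseudo-Differ. Oper. Appl. \textbf{12} (2021);
arXiv:1901.07237.

\bibitem{KMT-amalgam}
T. Kato, A. Miyachi and N. Tomita,
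\emph{Boundedness of multilinear pseudo-differential operators of
$S_{0,0}$-type in $L^2$-based amalgam spaces},
J. Math. Soc. Japan \textbf{73} (2021), 351--388; arXiv:1908.11641.

\bibitem{KMT-JFA}
T. Kato, A. Miyachi and N. Tomita,
\emph{Boundedness of multilinear pseudo-differential operators with symbols in
the H\"ormander class $S_{0,0}$}, J. Funct. Anal. \textbf{282} (2022);
arXiv:2105.14667.

\bibitem{MRS}
N. Michalowski, D. Rule and W. Staubach,
\emph{Multilinear pseudodifferential operators beyond Calder\'on--Zygmund
theory}, J. Math. Anal. Appl. \textbf{414} (2014), 149--165.

\bibitem{MT}
A. Miyachi and N. Tomita,
\emph{Calder\'on--Vaillancourt-type theorem for bilinear operators},
Indiana Univ. Math. J. \textbf{62} (2013), 1165--1201.

\bibitem{Rudin}
W. Rudin, \emph{Some theorems on Fourier coefficients},
Proc. Amer. Math. Soc. \textbf{10} (1959), 855--859.

\bibitem{Shida}
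N. Shida, \emph{Boundedness of bilinear pseudo-differential operators with
$BS^m_{0,0}$ symbols on Sobolev spaces}, arXiv:2306.04150.

\bibitem{Shida-Besov}
N. Shida, \emph{Boundedness of multilinear pseudo-differential operators with
$S_{0,0}$ class symbols on Besov spaces}, arXiv:2306.04153.

\bibitem{Stein}
E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals}, Princeton University Press, Princeton, 1993.

\bibitem{Tao}
T. Tao, \emph{Multilinear weighted convolution of $L^2$ functions, and
applications to nonlinear dispersive equations},
Amer. J. Math. \textbf{123} (2001), 839--908.

\bibitem{Triebel}
H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
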